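# Separability of the Helmholtz Green's function in an inhomogeneous medium

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $G_k$ be the outgoing Green's function of the Helmholtz equation with wavenumber $k$ in a smooth medium in $\mathbb R^d$ which is homogeneous near infinity, and let $X,Y$ be bounded sets. Two questions are settled in terms of the rays of the medium:

> How are the singular values of $G_k$ on $X\times Y$ distributed as $k\to\infty$?
>
> How many terms does a separable approximation of $G_k$ need?

The limit distribution is an average of the singular value distributions of two-weight Hardy operators along rays. This holds in every medium in the mean over $k$, and without averaging if the periodic rays have measure zero. Caustics and trapped sets of positive measure are allowed, and $X$ and $Y$ may overlap.

The second question was raised by B. Engquist and H. Zhao. For separated sets, and for arbitrary sets if $d\le3$, we show that $O(k^{d-1})$ terms suffice in every medium. If the periodic rays have measure zero, we find the exact asymptotic constant.

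## 1 Introduction

We consider the Helmholtz equation
$$-\nabla\cdot(A\nabla u)-k^2c^{-2}u=f\quad\text{on }\mathbb R^d,\tag{1.1}$$
where $d\ge2$ and $k\ge1$. By a *medium* we mean a pair $(A,c)$ such that

- $A$ is a smooth, real, positive definite matrix function, and $c$ is smooth and positive;
- $A=I$ and $c=1$ outside a compact set.

Let $G_k$ denote both the operator taking a compactly supported $f$ to the outgoing solution of (1.1), and its kernel. Fix bounded Borel sets $X,Y\subset\mathbb R^d$. For $\varepsilon>0$ let $N_k(\varepsilon)$ be the least $N$ for which there are functions $f_l,g_l$ with
$$\Big\|G_k(x,y)-\sum_{l=1}^Nf_l(x)g_l(y)\Big\|_{L^2(X\times Y)}\le\varepsilon\,k^{\frac{d-3}2}.$$
The factor $k^{(d-3)/2}$ is the size of the free Green's function away from the diagonal. The number $N_k(\varepsilon)$ measures how far a block of the solution operator can be compressed by low rank approximation.

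For a compact operator $T$, let $n(s;T)$ be the number of its singular values which exceed $s$, and set
$$\nu_k(s):=\Big(\frac{2\pi}k\Big)^{d-1}n\big(s;\,2k\,\mathbf 1_XG_k\mathbf 1_Y\big),\qquad s>0 .$$
This paper is about two questions:

> *Does $\nu_k$ converge as $k\to\infty$, and to what?*
>
> *How does $N_k(\varepsilon)$ grow with $k$?*

For coercive elliptic equations and separated sets, M. Bebendorf and W. Hackbusch [BH03] showed that the number of terms is at most a power of $\log(1/\varepsilon)$. B. Engquist and H. Zhao [EZ18] posed the problem for the Helmholtz equation at high frequency. For disjoint $X$ and $Y$ they bounded the number of terms from both sides by powers of $k$, with exponents that are essentially sharp in several model configurations. Their lower bounds rest on the explicit free kernel or on a geometric optics representation of $G_k$. The compression estimates in [ZD14, Section 5.2] likewise assume single-valued travel times.

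We know of no published asymptotic formula for $N_k(\varepsilon)$, and of no determination of its order in the presence of caustics or trapping. Under trapping even the norm of $\mathbf 1_XG_k\mathbf 1_Y$ can be exponentially large in $k$.

#### Bounds valid in every medium

The first theorem makes no assumption on the rays. Set $q:=\frac12\max\{d,3\}$.

**1.1 Theorem.** *There is a constant $C$, depending only on the medium and on $X,Y$, such that for all $k\ge1$ and $0<s\le1$:*

(i) $\nu_k(s)\le Cs^{-q}$;

(ii) *if $\operatorname{dist}(X,Y)>0$, then $\nu_k(s)\le C\log^{d+2}(2/s)$.*

#### The limit distribution

Let $p(x,\xi):=\frac12(c^2A\xi\cdot\xi-1)$. Let $\Phi_t$ be the Hamiltonian flow of $p$, and let $d\mu:=\delta(p)\,dx\,d\xi$ be the invariant Liouville measure on $\Sigma:=\{p=0\}$. The *ray* through $\rho\in\Sigma$ is the spatial component $x_\rho(t)$ of $\Phi_t\rho$. We call the medium *aperiodic* if the periodic points of $\Phi$ in $\Sigma$ form a $\mu$-null set. Every non-trapping medium is aperiodic.

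Put $a:=c\mathbf 1_X$ and $b:=c\mathbf 1_Y$. To a piece of a ray we attach the Hardy operator
$$(T_{\rho,L}f)(t):=a(x_\rho(t))\int_0^tb(x_\rho(r))f(r)\,dr,\qquad f\in L^2(0,L).$$

**1.2 Theorem.** *For every $s>0$ the finite limit*
$$\nu(s):=\lim_{L\to\infty}\frac1L\int_\Sigma n(s;T_{\rho,L})\,d\mu(\rho)$$
*exists. Let $s$ be a continuity point of the nonincreasing function $\nu$.*

(i) *If the medium is aperiodic, then $\lim_{k\to\infty}\nu_k(s)=\nu(s)$.*

(ii) *In every medium, $|I_j|^{-1}\int_{I_j}\nu_k(s)\,dk\to\nu(s)$ for each sequence of bounded intervals with $\inf I_j\to\infty$ and $|I_j|\to\infty$.*

**1.3 Remark.** If the trapped rays have measure zero, then
$$\nu(s)=\int n(s;T_\gamma)\,d\gamma.\tag{1.2}$$
Here $\gamma$ runs through the complete rays, $T_\gamma$ is the Hardy operator on the whole of $\gamma$, and $d\gamma=d\omega\,dz$ if $\gamma$ comes in along the line $z+\mathbb R\omega$, with $|\omega|=1$ and $z\perp\omega$. This is shown in Section 5.1. ◊

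The Volterra operator along a ray was used by J. Galkowski, E. Spence and J. Wunsch [GSW20] to find the sharp size of the *largest* singular value of the cut-off resolvent in non-trapping media. Limit distributions on the scale $k^{d-1}$ are known for the scattering matrix [BP12], also under trapping [Ing16]. In free space, [KSZ24] gives estimates of this order for the Herglotz operator, and [Gus24, BAG26] predict from shadow areas where the singular values of $G_k$ begin to decay rapidly.

#### The problem of Engquist and Zhao

Let $s_*(y):=\inf\{s>0:\nu(s)\le y\}$, and
$$y(\varepsilon):=\inf\Big\{y>0:\int_y^\infty s_*(z)^2\,dz\le4(2\pi)^{d-1}\varepsilon^2\Big\}.$$

**1.4 Theorem.** *Assume that $d\le3$ or $\operatorname{dist}(X,Y)>0$.*

(i) *In every medium, $N_k(\varepsilon)=O(k^{d-1})$ for each $\varepsilon>0$. If $X$ and $Y$ are open and some ray meets both, then $\limsup_{k\to\infty}k^{1-d}N_k(\varepsilon)>0$ for all small $\varepsilon$.*

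(ii) *If the medium is aperiodic, then for each $\varepsilon>0$*
$$N_k(\varepsilon)=\big(y(\varepsilon)+o(1)\big)\Big(\frac k{2\pi}\Big)^{d-1},\qquad k\to\infty .$$

**1.5 Remark.** These theorems concern sets of positive volume. Curves and surfaces, which are also considered in [EZ18], are not treated here, and neither are obstacles or non-smooth coefficients. We have not tried to optimise the power of the logarithm in Theorem 1.1. ◊

#### Outline of the proofs

The argument has four parts.

① An Absorption Theorem shows that $G_k$ is close to a weakly damped resolvent outside a subspace whose dimension is controlled by the damped resolvent alone. No bound on the norm of $G_k$ is needed, and this is why trapping does no harm.

② The damped resolvent is approximated by propagation over bounded times. Egorov's theorem and a trace formula then identify the moments of its singular values with those of integral operators on rays.

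③ The off-diagonal blocks of a Hardy operator have rank at most one. Cutting a ray into cells therefore gives estimates which are uniform in the damping. They show that the exceptional subspace in ① is negligible.

④ The singular values of a Hardy operator are the reciprocals of the positive eigenvalues of a diagonal canonical system. This determines the behaviour of $\nu$ at $0$ and at $\infty$.

#### Two examples

The first example is explicit. The second shows that aperiodicity cannot be dropped from Theorem 1.2(i). Both are proved in Section 5.3.

**1.6 Example.** Let $d=3$, $A=I$, $c=1$, and let $X=Y$ be the unit ball. Then, for every $s>0$,
$$\lim_{k\to\infty}k^{-2}\,n(s;2k\mathbf 1_XG_k\mathbf 1_X)=\sum_{j\ge1}\Big(1-\frac{\pi^2s^2(2j-1)^2}{16}\Big)_+ .\qquad◊$$

**1.7 Example.** Let $d=2$, $A=I$, $X=Y=\{|x|<6\}$, and $c(x)=\frac12(1+|x|^2)$ on $X$ (Maxwell's fish-eye). Then for all large $s$ the function $k\mapsto\nu_k(s)$ has no limit. ◊

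#### Organisation of the paper

Section 2 contains the Absorption Theorem. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. Section 5 adds a theorem on the tails of $\nu$, and then treats Theorem 1.4 and the examples. Appendix A derives the form of the semiclassical trace formula that we use.

## 2 The Absorption Theorem

Recall that $n(s;T)=n(s;T^*)$ is the least codimension of a closed subspace on which $\|Tf\|\le s\|f\|$. Moreover,
$$n(s+s';T+T')\le n(s;T)+n(s';T'),\qquad |n(s;T+T')-n(s;T)|\le\operatorname{rank}T',$$
and $n(s;T)\le s^{-r}\|T\|_r^r$, where $\|\cdot\|_r$ is the Schatten norm.

Fix an open ball $B$ containing $\overline X$, $\overline Y$ and the supports of $A-I$ and $c-1$. Let $W$ be multiplication by $\mathbf 1_B$. Constants $C$ never depend on $k$. The operator $\mathcal L:=-c\,\nabla\cdot A\nabla\,c$ is selfadjoint and nonnegative in $L^2(\mathbb R^d)$. Set
$$h:=\frac1k,\qquad P:=\frac{h^2\mathcal L-1}2,\qquad H:=\frac Ph=\frac{\mathcal L-k^2}{2k},\qquad U(t):=e^{-itH}.$$
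Then $p$ is the semiclassical principal symbol of $P$. For $\eta>0$ let
$$R_\eta:=(iH+\eta)^{-1}=\int_0^\infty e^{-\eta t}U(t)\,dt,\qquad K_\eta:=WR_\eta W .$$

By the limiting absorption principle, for each fixed $k$ the compact operators $K_\eta$ converge in norm as $\eta\searrow0$, and the limit $K_0$ is continuous in $k$. See [DZ19, Chapter 4]; embedded eigenvalues are excluded by Rellich's theorem and unique continuation. Since $G_k=c(\mathcal L-k^2-i0)^{-1}c$, we have
$$2k\,\mathbf 1_XG_k\mathbf 1_Y=i\,aK_0b.\tag{2.1}$$

**2.1 Theorem (Absorption Theorem).** *There is a constant $C_0$ such that, for all $k\ge1$, $0<\eta\le1$ and $M>0$ with $C_0\eta(1+M)\le\frac12$,*
$$n(2M+1;K_0)\le n(M;K_\eta),\tag{2.2}$$
$$n\big(2C_0\eta(1+M)^2;K_0-K_\eta\big)\le2\,n(M;K_\eta).\tag{2.3}$$

We prepare the proof with a commutator estimate and two lemmas. Let $0<\delta\le1$, let $\chi\in C_c^\infty$ satisfy $|\partial^\alpha\chi|\le C\delta^{-|\alpha|}$ for $|\alpha|\le2$, and let $\Omega$ contain the $\delta$-neighbourhood of $\operatorname{supp}\chi$. Since $h^2\mathcal Lu=u+2hHu$, Caccioppoli's inequality bounds $\|h\nabla u\|_{L^2(\operatorname{supp}\chi)}$ by $C\delta^{-1}(\|u\|_{L^2(\Omega)}+\|Hu\|_{L^2(\Omega)})$. The commutator $[H,\chi]=\frac h2[\mathcal L,\chi]$ is of first order, and so
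$$\|[H,\chi]u\|\le C\delta^{-2}\big(\|u\|_{L^2(\Omega)}+\|Hu\|_{L^2(\Omega)}\big).\tag{2.4}$$

A superscript $0$ refers to the homogeneous medium $A=I$, $c=1$.

**2.2 Lemma.** *For $0<\eta'\le\eta\le1$ we have $\|K^0_{\eta'}-K^0_\eta\|\le C\eta$.*

*Proof.* Take $\psi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. On the range of $1-\psi(P^0)$ the operator $|H^0|$ is bounded below uniformly in $k$. Hence $\|(1-\psi(P^0))(R^0_{\eta'}-R^0_\eta)\|\le C\eta$.

The kernel of $\psi(P^0)U^0(t)$ is
$$(2\pi h)^{-d}\int e^{\frac ih((x-y)\cdot\xi-tp^0(\xi))}\psi(p^0(\xi))\,d\xi .$$
For $x,y\in B$ and large $t$, the gradient $x-y-t\xi$ of the phase has length at least $t/2$. Integration by parts shows that the kernel is $O(h^{-d}(h/t)^N)$ for every $N$. Thus $\|W\psi(P^0)U^0(t)W\|\le C(1+t)^{-3}$ for all $t\ge0$. Multiply by $|e^{-\eta't}-e^{-\eta t}|\le\eta t$ and integrate. ❑

The next lemma transfers this bound to an arbitrary medium, by the comparison with the free resolvent which is customary in black box scattering.

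**2.3 Lemma.** *There is a constant $C_0$ such that, for $0<\eta\le1$ and $f,g\in L^2(\mathbb R^d)$,*
$$|\langle(K_0-K_\eta)f,g\rangle|\le C_0\eta\,\big(\|f\|+\|K_\eta f\|\big)\big(\|g\|+\|K_0^*g\|\big).$$

*Proof.* Let $0<\eta'<\eta$, $u:=R_\eta Wf$ and $v:=R_{\eta'}^*Wg$. The resolvent identity gives
$$\langle(K_{\eta'}-K_\eta)f,g\rangle=(\eta-\eta')\langle u,v\rangle .$$
Choose a real $\chi\in C_c^\infty(B)$ equal to $1$ near the supports of $A-I$ and $c-1$. Then
$$(iH^0+\eta)(1-\chi)u=(1-\chi)Wf-i[H,\chi]u=:f_1 .$$
The function $f_1$ vanishes outside $B$, and $\|f_1\|\le C(\|f\|+\|Wu\|)$ by (2.4). Likewise $(1-\chi)v=(R^0_{\eta'})^*g_1$, where $g_1$ vanishes outside $B$ and $\|g_1\|\le C(\|g\|+\|Wv\|)$. Writing $1=(2\chi-\chi^2)+(1-\chi)^2$, we obtain
$$(\eta-\eta')\langle u,v\rangle=(\eta-\eta')\langle(2\chi-\chi^2)u,v\rangle+\langle(K^0_{\eta'}-K^0_\eta)f_1,g_1\rangle .$$
By Lemma 2.2 the right side has modulus at most $C\eta(\|f\|+\|Wu\|)(\|g\|+\|Wv\|)$. Here $Wu=K_\eta f$ and $Wv=K_{\eta'}^*g$. Let $\eta'\searrow0$. ❑

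*Proof of Theorem 2.1.* Let $E$ be a closed subspace of codimension $n(M;K_\eta)$ on which $\|K_\eta f\|\le M\|f\|$. Then $E':=\{g:K_0^*g\in E\}$ has at most the same codimension. For $g\in E'$ apply Lemma 2.3 with $f:=K_0^*g$. This gives
$$\|f\|^2=\langle K_0f,g\rangle\le M\|f\|\|g\|+\tfrac12\|f\|(\|g\|+\|f\|).$$
Hence $\|K_0^*g\|\le(2M+1)\|g\|$ on $E'$, which proves (2.2).

Now Lemma 2.3 yields
$$|\langle(K_0-K_\eta)f,g\rangle|\le2C_0\eta(1+M)^2\|f\|\|g\|,\qquad f\in E,\ g\in E'.$$
Composing $K_0-K_\eta$ with the orthogonal projections onto $E$ and $E'$ changes it by an operator of rank at most $2n(M;K_\eta)$. This proves (2.3). ❑

## 3 Bounds valid in every medium

By L. Hörmander's theorem [Hör68], the kernel of $\mathbf 1_{[0,\lambda]}(\sqrt{\mathcal L})$ on the diagonal equals $C(x)\lambda^d+O((1+\lambda)^{d-1})$, locally uniformly in $x$. Hence, for bounded Borel functions $\varphi$ and $w$, with $w$ vanishing outside $B$,
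$$\begin{aligned}\|w\varphi(\sqrt{\mathcal L})\|_2^2&\le C\|w\|_{L^2}^2\sum_{j\ge1}j^{d-1}\sup_{[j-1,j]}|\varphi|^2,\\ \|W\varphi(\sqrt{\mathcal L})W\|_1&\le C\sum_{j\ge1}j^{d-1}\sup_{[j-1,j]}|\varphi|.\end{aligned}\tag{3.1}$$
The second estimate follows from the first by writing $\varphi$ as a product of two functions of modulus $|\varphi|^{1/2}$. Since $|H|\ge\frac12|\sqrt{\mathcal L}-k|$, every rapidly decreasing $\varphi$ satisfies
$$\|w\varphi(H)\|_2^2\le C_\varphi k^{d-1}\|w\|_{L^2}^2,\qquad\|W\varphi(H)W\|_1\le C_\varphi k^{d-1}.\tag{3.2}$$
All this remains true if $B$ is replaced by a larger ball.

**3.1 Lemma.** *For each $\eta>0$ we have $n(s;K_\eta)\le C_\eta k^{d-1}s^{-q}$ for $0<s\le1$.*

*Proof.* The part of $R_\eta$ on the spectral subspace $|H|>2/s$ has norm at most $s/2$. We estimate the trace norm of the remaining part of $K_\eta$ by (3.1).

For $j\le4k$ the supremum in (3.1) is at most $C_\eta(1+|j-k|)^{-1}$, and it vanishes unless $|j-k|\le C/s$. For $j>4k$ it is at most $Ckj^{-2}$, and it vanishes unless $j\le C\sqrt{k/s}$. So the trace norm is at most
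$$C_\eta k^{d-1}\log\frac2s+Ck\sum_{4k<j\le C\sqrt{k/s}}j^{d-3}\le C_\eta k^{d-1}s^{1-q}.$$
Dividing by $s/2$ gives the assertion. ❑

The proof of part (ii) below follows the iteration over nested neighbourhoods in [BH03], with Lemma 3.1 as the approximation step.

*Proof of Theorem 1.1.* By (2.1) it is enough to estimate $n(s;\mathbf 1_XK_0\mathbf 1_Y)$. Apply (2.2) with $M=1$ and a fixed small $\eta$. By Lemma 3.1 there is a closed subspace $E_0\subset L^2(B)$ of codimension at most $Ck^{d-1}$ such that $u:=K_0f$ satisfies $\|u\|\le3\|f\|$ for $f\in E_0$.

In $B$ we have $iHu=f$. For $\chi\in C_c^\infty(B)$, computing $(iH+1)\chi u$ therefore gives
$$\chi u=K_1\big(\chi f+\chi u+i[H,\chi]u\big).\tag{3.3}$$

For (i), take $\chi=1$ on $X$. By (2.4), the argument of $K_1$ in (3.3) has norm at most $C\|f\|$ for $f\in E_0$. Thus $n(Cs;\mathbf 1_XK_0)\le\operatorname{codim}E_0+n(s;K_1)$, and Lemma 3.1 applies.

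For (ii), let $f\in E_0$ vanish outside $Y$. Choose $r\in(0,1)$ such that the closed $r$-neighbourhood of $X$ lies in $B\setminus\overline Y$. Given $m\in\mathbb N$, let $X_l$ be the closed neighbourhood of $X$ of radius $r(1-l/m)$, where $0\le l\le m$. For $l\ge1$ choose a cut-off $\chi_l$ equal to $1$ on $X_l$, to which (2.4) applies with $\Omega=X_{l-1}$ and $\delta=r/(2m)$. Since $f=0$ on $X_0$, we have
$$\chi_lu=K_1v_l,\qquad\|v_l\|\le C_1m^2\|u\|_{L^2(X_{l-1})},$$
where $C_1\ge1$, and $v_l$ depends linearly and continuously on $f$.

By Lemma 3.1, at most $Ck^{d-1}m^{2q}$ linear conditions on $f$ ensure that $\|K_1v_l\|\le(2C_1m^2)^{-1}\|v_l\|$. Under these conditions $\|u\|_{L^2(X_l)}\le\frac12\|u\|_{L^2(X_{l-1})}$. Imposing them for $l=1,\dots,m$, we find
$$n(3\cdot2^{-m};\mathbf 1_XK_0\mathbf 1_Y)\le Ck^{d-1}m^{2q+1}.$$
It remains to note that $2q+1\le d+2$. ❑

## 4 The limit distribution

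In this section $a,b$ may be any bounded nonnegative Borel functions vanishing outside $B$. For a bounded function $g$ on $\mathbb R$, let $T^g_{\rho,L}$ be the operator in $L^2(0,L)$ with kernel
$$a(x_\rho(t))\,g(t-r)\,b(x_\rho(r)),$$
and put
$$F_L(s;g):=\int_\Sigma n(s;T^g_{\rho,L})\,d\mu(\rho).$$
For $\eta\ge0$ let $g_\eta(t):=e^{-\eta t}\mathbf 1_{t>0}$, so that $T^{g_0}_{\rho,L}=T_{\rho,L}$.

Let $m_0<\infty$ be the $\mu$-measure of the part of $\Sigma$ above $B$. A ray which leaves $B$ continues along a straight line and never returns. Hence the set of times which a ray spends in $B$ is an interval.

The first lemma combines the decomposition of a Hardy operator into cells, as in [EEH97, AJPR02], with the almost additivity argument familiar from the integrated density of states.

**4.1 Lemma.** *Let $\eta\ge0$ and $s>0$.*

(i) *If the ray $x_\rho$ spends time $\ell$ in $B$ during $(0,L)$, then $n(s;T^{g_\eta}_{\rho,L})\le\|a\|_\infty\|b\|_\infty\,\ell/s$.*

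(ii) *The limit $\nu^\eta(s):=\lim_{L\to\infty}F_L(s;g_\eta)/L$ exists, and*
$$\Big|\nu^\eta(s)-\frac{F_L(s;g_\eta)}L\Big|\le\frac{m_0}L,\qquad\nu^\eta(s)\le\|a\|_\infty\|b\|_\infty\frac{m_0}s.\tag{4.1}$$
*The same holds with $\Sigma$ replaced by an invariant Borel subset.*

(iii) *If $0<s'<s<s''$, then*
$$\nu^0(s'')\le\liminf_{\eta\searrow0}\nu^\eta(s)\le\limsup_{\eta\searrow0}\nu^\eta(s)\le\nu^0(s').$$

*Proof.* For (i) we may assume that $\|a\|_\infty\|b\|_\infty=1$ and $\ell>0$. Cut $(0,L)$ into $\lceil\ell/s\rceil$ intervals, during each of which the ray spends time at most $s$ in $B$. Every diagonal block has Hilbert–Schmidt norm at most $s$. For $r<t$ the kernel is a function of $t$ times a function of $r$. So the off-diagonal part of each block row has rank at most one, and that of the first row vanishes. The whole off-diagonal part thus has rank at most $\lceil\ell/s\rceil-1\le\ell/s$.

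For (ii), cut $(0,L+L')$ at $L$. The off-diagonal block has rank at most one, and it vanishes unless $x_\rho(L)\in B$. By invariance of $\mu$,
$$|F_{L+L'}-F_L-F_{L'}|\le m_0 .$$
Integrating (i) gives $F_L\le\|a\|_\infty\|b\|_\infty m_0L/s$. Fekete's lemma, applied to the subadditive functions $m_0\pm F_L$, proves (ii).

Finally, $\|T^{g_\eta}_{\rho,L}-T^{g_0}_{\rho,L}\|\le C\eta L^2$ uniformly in $\rho$. For fixed $L$ and small $\eta$ we therefore have $F_L(s'';g_0)\le F_L(s;g_\eta)\le F_L(s';g_0)$. Use (4.1), let $\eta\searrow0$, and then let $L\to\infty$. ❑

Both parts of Theorem 1.2 will be proved together. We call a sequence $(\mathbb E_j)$ of means over the variable $k$ *admissible* in each of the following cases.

- **(A)** The medium is aperiodic, and $\mathbb E_j$ is evaluation at $k_j$, where $k_j\to\infty$.
- **(B)** $\mathbb E_j$ is the mean over $[k_j,k_j+l_j]$, where $l_j\to\infty$ and $l_j/k_j\to0$.

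Fix such a sequence. For a family $S=(S_k)$ of compact operators put
$$\bar n_j(s;S):=\mathbb E_j\big[(2\pi h)^{d-1}n(s;S_k)\big].$$
For $g\in L^1(\mathbb R)$ write $\hat g(\lambda):=\int g(t)e^{-it\lambda}dt$. Then $\hat g(H)=\int g(t)U(t)\,dt$ and $R_\eta=\hat g_\eta(H)$.

Let $\Psi$ be the class of measurable families $Q=\operatorname{Op}_h(r_h)+E_h$, where $\operatorname{Op}_h$ is the semiclassical Weyl quantisation, $r_h=r_0+O(h)$ in $C_c^\infty(\mathbb R^{2d})$, and $\|E_h\|_1=O(h^\infty)$. We write $\sigma(Q):=r_0$. The following facts are standard [Rob87, DS99, Zwo12].

- $\Psi$ is closed under products and under multiplication by functions $w\in C_c^\infty(\mathbb R^d)$, and principal symbols multiply.
- For $\psi\in C_c^\infty(\mathbb R)$ we have $w\psi(P)\in\Psi$, with symbol $w\psi(p)$.
- (Egorov's theorem.) For $Q\in\Psi$ we have $U(-t)QU(t)\in\Psi$, locally uniformly in $t$. Its symbol is $\sigma(Q)\circ\Phi_t$, and its microsupport is the image of that of $Q$ under $\Phi_{-t}$.

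The next lemma is a variant of the semiclassical trace formula, and is proved in Appendix A.

**4.2 Lemma.** *For $Q\in\Psi$ and $g\in C_c^\infty(\mathbb R)$,*
$$\lim_{j\to\infty}\mathbb E_j\big[(2\pi h)^{d-1}\operatorname{tr}(Q\hat g(H))\big]=g(0)\int_\Sigma\sigma(Q)\,d\mu .$$

With it we can determine the limit distribution in the presence of damping.

**4.3 Theorem.** *For $\eta>0$ and $0<s'<s<s''$,*
$$\nu^\eta(s'')\le\liminf_{j\to\infty}\bar n_j(s;aR_\eta b)\le\limsup_{j\to\infty}\bar n_j(s;aR_\eta b)\le\nu^\eta(s').$$

*Proof.* With $S:=a\hat g(H)b$, we show that for all $s'<s$
$$\begin{aligned}\limsup_j\bar n_j(s;S)&\le\liminf_L\frac{F_L(s';g)}L,\\ \limsup_L\frac{F_L(s;g)}L&\le\liminf_j\bar n_j(s';S),\end{aligned}\tag{4.2}$$
first for smooth data and then for $g=g_\eta$.

① Assume that $a,b\in C_c^\infty(B)$ and $g\in C_c^\infty(\mathbb R)$. Fix $m\ge1$ and put $l:=2m$. For odd $i$ let $(w_i,\phi_i(t)):=(b^2,\overline{g(-t)})$, and for even $i$ let $(w_i,\phi_i(t)):=(a^2,g(t))$. For $t\in\mathbb R^{l-1}$ put $\tau_i:=t_i+\dots+t_{l-1}$ and $\tau_l:=0$. Define
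$$M_m:=\int_{\mathbb R^{l-1}}\phi_1(t_1)\cdots\phi_{l-1}(t_{l-1})\,\phi_l(-\tau_1)\int_\Sigma\prod_{i=1}^lw_i(x_\rho(\tau_i))\,d\mu(\rho)\,dt .$$

For $T=T^g_{\rho,L}$ we have, with $r_{l+1}:=r_1$,
$$\operatorname{tr}(T^*T)^m=\int_{(0,L)^l}\prod_{i=1}^lw_i(x_\rho(r_i))\,\phi_i(r_i-r_{i+1})\,dr .$$
Substitute $r_i=r_l+\tau_i$ and integrate over $\Sigma$. By invariance of $\mu$, the integrand no longer depends on $r_l$, which ranges over a set of measure $L+O(1)$. Hence
$$\lim_{L\to\infty}\frac1L\int_\Sigma\operatorname{tr}(T^*T)^m\,d\mu=M_m.\tag{4.3}$$

On the other hand,
$$\operatorname{tr}(S^*S)^m=\int_{\mathbb R^{l-1}}\prod_{i<l}\phi_i(t_i)\,\operatorname{tr}\big[w_1U(t_1)w_2\cdots U(t_{l-1})w_l\,\hat\phi_l(H)W\big]\,dt .$$
By (3.2) the trace under the integral is $O(h^{1-d})$ uniformly in $t$. Let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. By (3.1), inserting $\psi(P)$ after $w_l$ changes this trace by $O(h^\infty)$. The factor $W$ can then be dropped by cyclicity. Repeated use of Egorov's theorem gives
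$$w_1U(t_1)\cdots U(t_{l-1})w_l\psi(P)=U(\tau_1)Q,\qquad Q\in\Psi,\quad\sigma(Q)(\rho)=\prod_iw_i(x_\rho(\tau_i))\ \text{ on }\Sigma .$$
Moreover, $\hat\phi_l(H)U(\tau_1)=\int\phi_l(r-\tau_1)U(r)\,dr$. Lemma 4.2 and dominated convergence yield
$$\lim_{j\to\infty}\mathbb E_j\big[(2\pi h)^{d-1}\operatorname{tr}(S^*S)^m\big]=M_m.\tag{4.4}$$

The operators $S$ and $T$ are uniformly bounded. To an operator with singular values $s_i$ assign the measure $\sum_is_i^2\delta_{s_i^2}$, and average these measures as in (4.3) and (4.4). We obtain two families of finite measures on a fixed compact interval, whose moments of all orders, including order zero, have the same limits. They converge weakly to the same measure. Test them against $\zeta(x)/x$, where $\zeta$ is continuous and $\mathbf 1_{(s^2,\infty)}\le\zeta\le\mathbf 1_{(s'^2,\infty)}$. This gives (4.2).

② Let $a,b$ be general and let $\delta>0$. Choose $g\in C_c^\infty(\mathbb R)$ with $\|a\|_\infty\|b\|_\infty\|g-g_\eta\|_{L^1}\le\delta$. Replacing $g_\eta$ by $g$ changes $S$, and every $T^{g_\eta}_{\rho,L}$, by at most $\delta$ in norm.

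Next replace $a,b$ by nonnegative $\tilde a,\tilde b\in C_c^\infty(B)$ with no larger suprema, and put $e:=\|a-\tilde a\|_{L^2}^2+\|b-\tilde b\|_{L^2}^2$. By (3.2) and by invariance of $\mu$, the resulting operators satisfy
$$h^{d-1}\|S-\tilde S\|_2^2\le C_ge,\qquad\frac1L\int_\Sigma\|T-\tilde T\|_2^2\,d\mu\le C_ge .$$
If $e$ is small, the averaged counting functions of both differences are at most $\delta$ at the point $\delta$.

Thus, on both sides of (4.2), the averaged counting function of the original data at $s+2\delta$ exceeds that of the smooth data at $s$ by at most $\delta$, and conversely. Since $\delta$ is arbitrary, (4.2) holds for $a,b,g_\eta$. By Lemma 4.1(ii) this is the assertion. ❑

*Proof of Theorem 1.2.* Take $a=c\mathbf 1_X$ and $b=c\mathbf 1_Y$. The limit $\nu=\nu^0$ exists by Lemma 4.1. Let $0<3\delta<s$ and $M:=\eta^{-1/4}$. For small $\eta$ the Absorption Theorem applies, and it gives, for all $k\ge1$,
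$$n(s+\delta;aR_\eta b)-2n(M;K_\eta)\le n(s;aK_0b)\le n(s-\delta;aR_\eta b)+2n(M;K_\eta).$$
Theorem 4.3 and (4.1), used with both weights equal to $\mathbf 1_B$, show that $\limsup_j\bar n_j(M;K_\eta)\le m_0/M$. By (2.1) and Theorem 4.3, every limit point of $\mathbb E_j[\nu_k(s)]$ therefore lies between
$$\nu^\eta(s+2\delta)-2m_0\eta^{1/4}\qquad\text{and}\qquad\nu^\eta(s-2\delta)+2m_0\eta^{1/4}.$$
Let $\eta\searrow0$. By Lemma 4.1(iii), every limit point lies between $\nu(s+3\delta)$ and $\nu(s-3\delta)$. Since $\nu$ is continuous at $s$, we get $\mathbb E_j[\nu_k(s)]\to\nu(s)$.

Case (A) proves (i). For (ii), divide $I_j$ into intervals of equal length $l_j$, where $l_j\to\infty$ and $l_j\le(\inf I_j)^{1/2}$. Apply case (B) to the subinterval on which the mean of $\nu_k(s)$ is farthest from $\nu(s)$. ❑

## 5 Tails, separable approximation, and examples

### 5.1 Small and large singular values

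From now on $a=c\mathbf 1_X$ and $b=c\mathbf 1_Y$. Let $\Gamma\subset\Sigma$ be the *trapped set*, consisting of the points whose rays stay in $B$ for all times. Since $m_0<\infty$, Poincaré's recurrence theorem shows that almost every other ray escapes in both time directions.

On the escaping part of $\Sigma$ we have $d\mu=dt\,d\gamma$. The time $\ell(\gamma)$ spent in $B$ satisfies $\int\ell(\gamma)\,d\gamma\le m_0$. If $\rho$ lies on an escaping ray $\gamma$, then
$$\frac1L\int_{\mathbb R}n(s;T_{\Phi_t\rho,L})\,dt\to n(s;T_\gamma),\qquad L\to\infty.$$
Indeed, the window $(t,t+L)$ contains the whole visit to $B$ for a set of $t$ of measure $L-\ell(\gamma)$, and a proper part of it for a set of measure $2\ell(\gamma)$. By Lemma 4.1(i) the left side is at most $C\ell(\gamma)/s$. Dominated convergence gives
$$\nu(s)=\int n(s;T_\gamma)\,d\gamma+\nu_\Gamma(s),\qquad\nu_\Gamma(s):=\lim_{L\to\infty}\frac1L\int_\Gamma n(s;T_{\rho,L})\,d\mu.\tag{5.1}$$
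In particular, (1.2) holds when $\mu(\Gamma)=0$.

Write $\alpha(t):=a(x_\rho(t))^2$ and $\beta(t):=b(x_\rho(t))^2$. By Birkhoff's theorem, their time averages $\bar\alpha(\rho)$ and $\bar\beta(\rho)$ exist for almost every $\rho\in\Gamma$. The next theorem says that the small singular values measure the overlap of $X$ and $Y$, while the large ones measure the trapping.

**5.1 Theorem.** *In every medium,*
$$\lim_{s\searrow0}s\,\nu(s)=\frac{|S^{d-1}|}\pi\int_{X\cap Y}\frac{c^{2-d}}{\sqrt{\det A}}\,dx,\qquad\lim_{s\to\infty}s\,\nu(s)=\frac1\pi\int_\Gamma\sqrt{\bar\alpha\bar\beta}\,d\mu .$$

*Proof.* We use the correspondence between Hardy operators and canonical systems with diagonal Hamiltonian, cf. [RW20, Section 2]. Let $T=T_{\rho,L}$, and suppose that $Tf=sg$ and $T^*g=sf$. With $a,b$ evaluated along the ray, put $u(t):=\int_0^tbf$ and $v(t):=\int_t^Lag$. Then
$$u'=s^{-1}\beta v,\qquad v'=-s^{-1}\alpha u,\qquad u(0)=v(L)=0.\tag{5.2}$$
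Conversely, a nonzero solution of (5.2) gives the Schmidt pair $f=bv/s$, $g=au/s$. In particular, all positive singular values are simple.

① The Krein–de Branges formula for (5.2) states that
$$\lim_{s\searrow0}s\,n(s;T)=\frac1\pi\int_0^L\sqrt{\alpha\beta}\,dt;$$
for Hardy operators see [EEH97]. Take $L=1$. Lemma 4.1(i) permits integration over $\Sigma$, and (4.1) gives $s\nu(s)\to\pi^{-1}\int_\Sigma ab\,d\mu$. The fibre of $\Sigma$ above $x$ has mass $|S^{d-1}|c^{-d}(\det A)^{-1/2}$, and the first formula follows.

② We have $s\,n(s;T_\gamma)\le C\ell(\gamma)$, and the left side vanishes for large $s$. So the first term in (5.1) is $o(1/s)$ as $s\to\infty$.

For the second term consider the Prüfer angle of (5.2), defined by
$$\theta'=s^{-1}(\beta\cos^2\theta+\alpha\sin^2\theta),\qquad\theta(0)=0 .$$
The number $s$ is a singular value exactly when $\theta(L)\in\frac\pi2+\pi\mathbb Z$. Unless $\beta=0$ a.e., $\theta(L)$ increases strictly from $0$ as a function of $1/s$. In either case $|n(s;T)-\theta(L)/\pi|\le1$.

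Fix $\Lambda>0$, take $L=\Lambda s$, and let $s\to\infty$. For almost every $\rho\in\Gamma$, the functions $\alpha(s\,\cdot)$ and $\beta(s\,\cdot)$ converge weak-$*$ in $L^\infty(0,\Lambda)$ to the constants $\bar\alpha$ and $\bar\beta$. The functions $\theta(s\,\cdot)$ are uniformly Lipschitz. They therefore converge uniformly to the solution of
$$\vartheta'=\bar\beta\cos^2\vartheta+\bar\alpha\sin^2\vartheta,\qquad\vartheta(0)=0,$$
and this solution satisfies $|\vartheta(\Lambda)-\Lambda\sqrt{\bar\alpha\bar\beta}|\le\pi/2$. Since $n(s;T_{\rho,\Lambda s})\le C\Lambda$, we may integrate over $\Gamma$. By (4.1), applied on $\Gamma$,
$$\limsup_{s\to\infty}\Big|s\,\nu_\Gamma(s)-\frac1\pi\int_\Gamma\sqrt{\bar\alpha\bar\beta}\,d\mu\Big|\le\frac{3m_0}\Lambda .$$
Let $\Lambda\to\infty$. ❑

**5.2 Corollary.** *If $X$ and $Y$ are open and some ray meets both, then $\nu(s)>0$ for small $s$.*

*Proof.* Rays can be reversed. Hence for some $t>0$ the open set $O:=\{\rho\in\Sigma:x_\rho(0)\in Y,\ x_\rho(t)\in X\}$ is nonempty. If $\mu(O\setminus\Gamma)>0$, the first term in (5.1) is positive for small $s$.

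Otherwise $\mu(O\cap\Gamma)>0$. The time average of a nonnegative function is invariant, and it is positive at almost every point where the function is positive. So $\bar\alpha\bar\beta>0$ almost everywhere on $O\cap\Gamma$, and Theorem 5.1 applies. ❑

### 5.2 Separable approximation

*Proof of Theorem 1.4.* Put $s_k(y):=\inf\{s>0:\nu_k(s)\le y\}$. This step function runs through the singular values of $2k\mathbf 1_XG_k\mathbf 1_Y$, with steps of length $(2\pi/k)^{d-1}$. Set
$$D_k(y):=\int_y^\infty s_k(z)^2dz,\qquad D(y):=\int_y^\infty s_*(z)^2dz,\qquad\varepsilon':=4(2\pi)^{d-1}\varepsilon^2 .$$
By Schmidt's theorem on best approximation of kernels, $N_k(\varepsilon)$ is the least integer $N\ge0$ with
$$D_k\big(N(2\pi/k)^{d-1}\big)\le\varepsilon'.\tag{5.3}$$
Under either hypothesis, Theorem 1.1 gives $\nu_k(s)\le Cs^{-3/2}$ for $s\le1$. Thus
$$s_k(y)\le(C/y)^{2/3},\qquad y\ge C,\ k\ge1.\tag{5.4}$$
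This bound is square integrable at infinity, so (5.3) gives $N_k(\varepsilon)=O(k^{d-1})$.

Suppose that $X$ and $Y$ are open and joined by a ray. By Corollary 5.2, $\nu$ has a continuity point $s$ with $y:=\nu(s)/3>0$. By Theorem 1.2(ii) there are arbitrarily large $k$ with $\nu_k(s)>2y$, and for these $D_k(y)\ge ys^2$. If $\varepsilon'<ys^2$, then $N_k(\varepsilon)\ge y(k/2\pi)^{d-1}$ for such $k$. This proves (i).

Now let the medium be aperiodic. By Theorem 1.2(i), and since $\nu(s)\to0$ as $s\to\infty$, we have $s_k(y)\to s_*(y)<\infty$ at every continuity point $y>0$ of $s_*$. Monotonicity, (5.4) and dominated convergence give $D_k(y)\to D(y)$ for all $y>0$.

The function $D$ is strictly decreasing as long as it is positive. Hence $D(y)<\varepsilon'$ for $y>y(\varepsilon)$, and $D(y)>\varepsilon'$ for $0<y<y(\varepsilon)$. Together with (5.3) this proves (ii). ❑

**5.3 Remark.** Let $d\le3$ and $|X\cap Y|>0$, and let $\kappa$ be the first limit in Theorem 5.1. Then $s_*(y)\sim\kappa/y$ as $y\to\infty$, and so
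$$y(\varepsilon)\sim\frac{\kappa^2}{4(2\pi)^{d-1}\varepsilon^2},\qquad\varepsilon\searrow0 .$$
For separated sets, Theorem 1.1(ii) and (5.3) give instead $N_k(\varepsilon)\le Ck^{d-1}\log^{d+2}(2/\varepsilon)$ for all $k\ge1$ and $\varepsilon\le1$. ◊

### 5.3 Discussion of Examples 1.6 and 1.7

*Proof of Example 1.6.* On a chord of length $\ell$, the operator $T_\gamma$ is Volterra's integration operator. Its singular values are $2\ell/(\pi(2j-1))$, $j\ge1$. The oriented lines whose chords are longer than $\ell$ have measure $4\pi^2(1-\ell^2/4)_+$. By (1.2), $\nu(s)$ is $4\pi^2$ times the stated sum. This function is continuous, so Theorem 1.2(i) applies for every $s>0$. ❑

*Proof of Example 1.7.* Under stereographic projection, $c^{-2}dx^2$ is on $X$ the metric of the unit sphere, and
$$-\Delta-k^2c^{-2}=c^{-2}(-\Delta_{S^2}-k^2).$$
Let $k^2=l(l+1)$, and consider the normalised spherical harmonics $Y_l^m$ with $l/2\le m\le l$. On $|x|\ge5$ the sine of the polar angle is less than $0.4$. This region lies in the classically forbidden zone, uniformly in $m$. There $Y_l^m$ and its gradient are $O(e^{-\delta l})$ for some $\delta>0$.

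Let $\chi\in C_c^\infty(X)$ be radial and equal to $1$ on $|x|\le5$. Put $u_m:=\chi Y_l^m$ and $f_m:=-[\Delta,\chi]Y_l^m$. Then $u_m$ is a compactly supported solution of (1.1) with right side $f_m$, so $u_m=G_kf_m$. Moreover, $\|u_m\|\ge1/C$ and $\|f_m\|=O(e^{-\delta l})$. Both families are orthogonal, because their members have different angular frequencies.

Hence $\liminf\nu_k(s)\ge\pi$ along these $k$, for every $s>0$. On the other hand, by (4.1) and Theorem 1.2(ii), the means of $\nu_k(s)$ over long intervals are eventually below $1$ if $s$ is large. ❑

## Appendix A. The trace formula

We start from the semiclassical trace formula for small times, see [Rob87, Chapter V] and [DS99, Chapters 10 and 12]. It applies because $dp\ne0$ on $\Sigma$, and it reads as follows. For every compact $\mathcal K\subset\mathbb R^{2d}$ there is $t_0>0$ such that
$$\lim_{h\to0}(2\pi h)^{d-1}\operatorname{tr}(Q\hat g(H))=g(0)\int_\Sigma\sigma(Q)\,d\mu\tag{A.1}$$
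whenever $Q\in\Psi$ has microsupport in $\mathcal K$ and $g\in C_c^\infty(-t_0,t_0)$.

The treatment of case (A) below is the argument of J. Duistermaat and V. Guillemin [DG75], in the semiclassical form of [HMR87]. We include it because $\Sigma$ is not compact.

*Proof of Lemma 4.2.* Let $\mathcal K$ be a compact neighbourhood of the microsupport of $Q$. By (A.1) we may assume that $g$ vanishes near $0$, and we must then show that the limit is zero.

*Case (A).* Let $Z$ be the set of all $\rho\in\Sigma$ in the microsupport of $Q$ such that $\Phi_t\rho=\rho$ for some $t\in\operatorname{supp}g$. This set is compact and $\mu$-null. Given $\delta>0$, choose a smooth real function $\zeta$ supported in $\mathcal K$, equal to $1$ near $Z$, with $\int_\Sigma\zeta^2d\mu<\delta$. Put $\Theta:=\operatorname{Op}_h(\zeta)$.

The microsupport of $Q-\Theta Q\Theta$ misses $Z$. By a partition of unity, this operator is a finite sum of elements $Q'\in\Psi$ of two kinds.

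- The microsupport of $Q'$ misses $\Sigma$. Then $\|Q'\hat g(H)\|_1=O(h^\infty)$, by the functional calculus and the rapid decay of $\hat g$.
- The microsupport of $Q'$ has a neighbourhood $V$ with $\Phi_tV\cap V=\emptyset$ for all $t\in\operatorname{supp}g$. Take $Q''\in\Psi$ with microsupport in $V$ and $\|Q'-Q''Q'\|_1=O(h^\infty)$. By cyclicity and Egorov's theorem,
$$\operatorname{tr}(Q'U(t))=\operatorname{tr}(Q'U(t)Q'')+O(h^\infty)=O(h^\infty)$$
uniformly on $\operatorname{supp}g$.

It remains to estimate the contribution of $\Theta Q\Theta$. Choose $\phi_0\in C_c^\infty(-t_0,t_0)$ with $\hat\phi_0\ge\mathbf 1_{[0,1]}$, and put
$$\phi(t):=\phi_0(t)\sum_{m\in\mathbb Z}e^{imt}\sup_{[m,m+1]}|\hat g| .$$
Then $\phi\in C_c^\infty(-t_0,t_0)$ and $|\hat g|\le\hat\phi$. Hence
$$|\operatorname{tr}(\Theta Q\Theta\,\hat g(H))|\le\|Q\|\operatorname{tr}(\Theta^2\hat\phi(H)).$$
By (A.1) the right side is at most $C\delta h^{1-d}$ for small $h$, with $C$ independent of $\delta$. Since $\delta$ was arbitrary, the limit is zero.

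*Case (B).* Let $W'$ be the indicator of a ball so large that $\|Q-W'QW'\|_1=O(h^\infty)$. We use (3.1) and (3.2) for this ball.

On $[k_j,k_j+l_j]$ the operator $Q$ differs in norm by $o(1)$ from its value $Q_j$ at $k_j$, because $l_j/k_j\to0$. Further,
$$H=(\sqrt{\mathcal L}-k)+\frac{(\sqrt{\mathcal L}-k)^2}{2k},\qquad|H|\ge\tfrac12|\sqrt{\mathcal L}-k|,$$
and $H$ has the same sign as $\sqrt{\mathcal L}-k$. The mean value theorem and (3.1) give
$$\big\|W'\big(\hat g(H)-\hat g(\sqrt{\mathcal L}-k)\big)W'\big\|_1=O(k^{d-2}).$$
Up to $o(1)$, the quantity in the lemma therefore equals
$$(2\pi/k_j)^{d-1}\operatorname{tr}\Big(Q_jW'\,\mathbb E_j\big[\hat g(\sqrt{\mathcal L}-k)\big]\,W'\Big).\tag{A.2}$$
Since $g(0)=0$, we have $\hat g=\varphi'$ for a Schwartz function $\varphi$. Thus
$$\mathbb E_j\big[\hat g(\sqrt{\mathcal L}-k)\big]=\frac1{l_j}\Big(\varphi(\sqrt{\mathcal L}-k_j)-\varphi(\sqrt{\mathcal L}-k_j-l_j)\Big).$$
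By (3.1), the expression (A.2) is $O(1/l_j)$, and so it tends to zero. ❑
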